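# Spectral Data for Regular Principal Bundles on Weierstrass Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donagi's theorem describes regularized $G$-bundles on an elliptic fibration by cameral covers and Prym varieties. We show that regularizations are scarce: on an elliptic Calabi–Yau threefold over a del Pezzo surface, a regularized bundle is S-equivalent to the trivial bundle on every smooth fiber. We then give a spectral description that needs no regularization. It holds for all fiberwise regular bundles, all simple simply connected groups including $E_8$, and all Weierstrass fibrations, with nodes and cusps allowed. The cameral covers may run through the singular points of the fibers, and need not be modelled on $\mathfrak t\to\mathfrak t/W$.

## 1 Introduction

### 1.1 The Question

Let $\pi:X\to S$ be a Weierstrass fibration with section $\sigma$, over a scheme of finite type over $\mathbb C$. Its fibers are cubics $y^2=x^3+g_2x+g_3$. Put $\omega=\pi_*\omega_{X/S}$. Let $G$ be simple and simply connected of rank $r$, with center $Z$, maximal torus $T$, character lattice $\Lambda$ and Weyl group $W$.

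A $G$-bundle $P$ on $X$ is *regular* if $h^0(X_s,\mathrm{ad}\,P)$ takes its minimal value $r$ for every $s$. We want to classify regular bundles by abelian data.

Donagi [D1, D2] classified *regularized* bundles, which come with a reduction to a family of regular centralizers. Donagi and Gaitsgory [DG] completed that theory and extended it to all projective families with integral fibers. However, a regular bundle need not admit a regularization, and in the main application it almost never does (§3.1).

For vector bundles, spectral covers get around this difficulty [FMW2]. For general $G$, the parabolic construction [FMW1, FM2, FM3] produces bundles on singular fibers too, but it does not classify bundles on $X$.

### 1.2 Steps

- Construct a moduli stack $\mathfrak R$ of regular bundles on cubics, and compare it with the weighted projective spaces of the parabolic construction. This is section 2.
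- Attach a cameral cover $\widetilde S\to S$ to each section of $\mathfrak R$ over $S$.
- Express the automorphisms along the fibers, and then the bundles themselves, in terms of $\widetilde S$. These two steps are section 3.

### 1.3 The Answer

- The stack $\mathfrak R$ is smooth. The parabolic construction embeds in it as an open substack $\mathfrak M$, whose complement has codimension at least 3. For $G\ne E_8$, every regular bundle on $X$ determines a section of the weighted projective bundle of Looijenga and Wirthmüller [L, W].
- Regular bundles are equivalent to pairs consisting of a section of $\mathfrak R$ and a twisted $W$-equivariant $T$-bundle on $\widetilde S$, subject to a fixed point condition.
- Over $\mathfrak M$ the twist is a cocycle with values in $Z$. In particular it disappears for $G_2$, $F_4$ and $E_8$.
- The cameral covers are flat if there are no cusps, or if $r\le 9$. The second case includes all exceptional groups.

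There are two limitations. We do not know whether $\mathfrak R\setminus\mathfrak M$ is empty; the theorem holds there, but we do not compute the twist. Also, a regularized bundle may be irregular on some fibers, and for such bundles we add nothing to [DG].

### 1.4 An Analogy

The stack $[\mathfrak g^{reg}/G]$ is a gerbe over $\mathfrak t/W$, trivialized by Kostant's section. Its band is the sheaf of $W$-equivariant maps $\mathfrak t\to T$ [DG; N, §2.4]. This is the part of our problem in which the cubic is cuspidal and the bundle is trivial on the normalization.

For any fixed cubic $C$, Friedman and Morgan [FM4] record the same formula, crediting Knop, for a universal bundle over $\mathrm{Hom}(\Lambda,\mathrm{Pic}^0C)/W$. That space is not compact when $C$ is singular, and it carries no universal bundle near its own singular points. These are the two gaps we have to fill.

From [N, FM4] we borrow the method of checking statements outside codimension two. The stack $\mathfrak R$ is a regular quotient in the sense of Morrissey and Ngô (see [HM], and [Fr] for sheets). The parabolic construction replaces Kostant's section, as it does in [FM2, Da] for smooth curves. The usual Borel reductions are not available on the missing locus, and we do not always know flatness, so our arguments use neither.

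## 2 Bundles on a Weierstrass cubic

All stacks in this section are defined over the stack $[\mathbb A^2/\mathbb C^*]$ of cubics, so they can be pulled back to $S$. We check their properties after base change to $\mathbb A^2=\{(g_2,g_3)\}$, keeping the notation. There $dx/y$ trivializes $\omega$, and the cuspidal cubic occurs in codimension two.

Points are closed points, and "locally" refers to the étale topology. By *Hartogs* we mean that a section of an affine morphism over a normal base extends across a closed set of codimension at least two.

### 2.1 Regular and Regular Semisimple

The stack $\mathcal B$ of $G$-bundles on cubics is smooth over $\mathbb A^2$, and its fibers are irreducible. For smooth curves this holds because $\pi_1(G)=1$. For singular curves, pullback to the normalization is a fibration over $\mathrm{Bun}_G(\mathbb P^1)$ with fibers $G$ or $\mathfrak g$.

Let $Y=\mathrm{Hom}(\Lambda,\mathrm{Pic}^0)$ be the relative moduli space of $T$-bundles of degree zero. Coroots are primitive, so for $\theta\in Y$ and a root $\beta$,
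$$s_\beta\theta=\theta\iff\beta(\theta)\text{ is trivial}.\tag{1}$$
The same holds for elements of $T$.

Let $Y^{rs}$ be the open set where $W$ acts freely. For $\theta\in Y^{rs}$ the line bundles $\beta(\theta)$ have no cohomology. So the induced $G$-bundle has $H^0(\mathrm{ad})=\mathfrak t$, and induction from $T$ to $G$ is étale at $\theta$. An isomorphism between two such $G$-bundles preserves $\mathfrak t$, so it comes from an element of $W$ and an isomorphism of $T$-bundles.

These bundles therefore form an open substack $\mathcal B^{rs}$, dense in every fiber. It is a gerbe over $Y^{rs}/W$ with band $Y^{rs}\times^WT$. By semicontinuity, the regular bundles form an open substack $\mathcal B^{reg}\supset\mathcal B^{rs}$.

**Lemma 1.** *For every $G$-bundle $P$ on a cubic, $h^0(\mathrm{ad}\,P)-r$ is even and nonnegative.*

*Proof.* We must show that the parity is locally constant, and Mumford's argument [M] applies. Put $V=\mathrm{ad}\,P$ and $D=m\sigma$ with $m\gg0$. The Killing form $\kappa$ gives a nondegenerate quadratic form $\mathrm{Res}_\sigma\,\kappa(v,v)\,dx/y$ on $H^0(V(D)/V(-D))$. The subspaces $H^0(V/V(-D))$ and $H^0(V(D))$ are maximal isotropic, the second by the residue theorem. They meet in $H^0(V)$. The dimension of the intersection of two maximal isotropic subspaces has constant parity in families. ∎

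### 2.2 All Regular Bundles

Let $I\to\mathcal B^{reg}$ be the affine group scheme of automorphisms. Its fibers are smooth of dimension $r$.

It is smooth along the identity section. Indeed, over a smooth chart $U$, a neighborhood of a point of that section is a closed subscheme of a smooth $U$-scheme of relative dimension $r$. By dimension it contains the components of the fibers that meet the section, and their union is open and reduced.

Let $J\subset I$ be the open locus where $I\to\mathcal B^{reg}$ is smooth. By translation, a point lies in $J$ exactly when a local section over a smooth chart passes through it. This has three consequences.

- $J$ is a subgroup containing $Z$.
- $J$ is commutative, since it is smooth, separated and generically a torus.
- Sections of $J$ over smooth charts satisfy Hartogs, since they are the same as sections of $I$.

Let $\mathfrak R$ be the rigidification of $\mathcal B^{reg}$ along $J$, obtained by dividing all isomorphism sheaves by $J$ [AOV, Appendix A]. Its inertia $I/J$ is unramified, so $\mathfrak R$ is a Deligne–Mumford stack, smooth over $\mathbb A^2$. The group $J$ descends to $\mathfrak R$, and
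$$\mathcal B^{reg}\to\mathfrak R\quad\text{is a gerbe with band }J.\tag{2}$$
The relative tangent space of $\mathfrak R$ at $P$ is $H^1(\mathrm{ad}\,P)$. The image of $\mathcal B^{rs}$ is $Y^{rs}/W$.

### 2.3 The Parabolic Construction

Choose a long simple root $\alpha$ whose removal leaves diagrams of type $A$, each attached to $\alpha$ at an end. Let $Q$ be the corresponding maximal parabolic subgroup, with Lie algebra $\mathfrak q$ and nilradical $\mathfrak u$. Its Levi factor consists of the tuples in a product $\prod GL(n_j)$ with equal determinants.

Put $V_1=\mathcal O(-\sigma)$, and let $V_n$ be the unique nonsplit extension of $\mathcal O$ by $V_{n-1}$. It is the only stable bundle of rank $n$ and determinant $\mathcal O(-\sigma)$. The $V_{n_j}$ define a Levi bundle $\eta$.

Consider $Q$-bundles $F$ whose determinant equals $\mathcal O(-\sigma)$ in the relative Picard scheme. Let $\mathfrak N$ be the open substack where the Levi bundle is fiberwise $\eta$ and $H^0(\mathfrak q_F)=0$. It is Deligne–Mumford and smooth over $\mathbb A^2$. Its relative tangent space is the kernel of the surjection $H^1(\mathfrak q_F)\to H^1(\mathcal O)$. Let $\mathfrak M$ be its rigidification along $Z$.

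We use the following results of Friedman and Morgan. Put $A=\mathbb A^2$ if $G\neq E_8$, and $A=\mathbb A^2\setminus0$ if $G=E_8$.

**(F1)** The bundle $\mathfrak u_\eta$ has degree $-(r+1)$ [FM2].

**(F2)** Over $A$, the lifts of $\eta$ to $Q$ are parametrized by a bundle $\mathbb V$ of affine spaces. The group $\mathrm{Aut}(\eta)/Z=\mathbb C^*$ acts with weights $m_0=1,m_1,\dots,m_r$, where $m_1,\dots,m_r$ are the coefficients of the coroot of the highest root. Thus $\mathfrak M|_A=[(\mathbb V\setminus0)/\mathbb C^*]$. For $G\ne E_8$, its pullback to $S$ is the weighted projectivization of $\bigoplus\omega^{-d_i}$. Here $d_0=0$, and $d_1,\dots,d_r$ are the degrees of $W$ in a suitable order [FM2; FM3, §4].

**(F3)** On a smooth cubic, regular bundles are semistable, and each S-equivalence class contains exactly one. Over the smooth cubics, taking the S-equivalence class identifies the coarse space of $\mathfrak M$ with $Y/W$ [FM1, FM2, HS; for families, FM3, Da].

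**(F4)** On a nodal cubic, the points of $\mathfrak M$ whose $G$-bundle is trivial on the normalization form an affine space. It yields every regular bundle that is trivial on the normalization [FM3, §4].

**Proposition 2.** *For $F\in\mathfrak N$ the induced $G$-bundle is regular, and $\mathfrak N\to\mathcal B^{reg}$ is smooth.*

*Proof.* We have $H^0(\mathfrak u_F)=0$ and $\mathfrak g/\mathfrak q=\mathfrak u^*$, so Serre duality gives $H^1((\mathfrak g/\mathfrak q)_F)=0$. This leaves an exact sequence
$$0\to H^0(\mathfrak g_F)\to H^0((\mathfrak g/\mathfrak q)_F)\to H^1(\mathfrak q_F)\to H^1(\mathfrak g_F)\to0 .$$
By (F1) both middle terms have dimension $r+1$. Lemma 1 now forces $h^0(\mathfrak g_F)=r$. Hence the kernel of $H^1(\mathfrak q_F)\to H^1(\mathfrak g_F)$ is a line. We must show that it is transverse to the tangent space of $\mathfrak N$.

The vector field $y\,\partial_x+\frac12(3x^2+g_2)\,\partial_y$ is regular on every cubic and nonzero at $\sigma$. Moving a principal bundle along it gives a class $\mathrm{at}\in H^1(\mathrm{ad})$, functorial in the structure group.

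On $\mathcal B^{reg}$ these classes form a section of the vector bundle $R^1\pi_*\mathrm{ad}\,P$. This section is zero, because on a smooth cubic the $T$-bundles of degree zero are translation invariant. So $\mathrm{at}(F)$ lies in our line. Its image in $H^1(\mathcal O)$ is $\mathrm{at}(\mathcal O(-\sigma))$, which is nonzero because the vector field moves $\sigma$. ∎

**Proposition 3.** *The map $\mathfrak M\to\mathfrak R$ is an open immersion.*

*Proof.* Let $\mathcal B'\subset\mathcal B^{reg}$ be the open image of $\mathfrak N$. The stack $R=\mathfrak N\times_{\mathcal B}\mathfrak N$ is smooth over each factor and carries two $Q$-bundles $F_1,F_2$. The morphism
$$\mathrm{Isom}(F_1,F_2)/Z\to R$$
is affine. Away from the cuspidal fiber it is finite, since $\mathfrak M$ is separated there by (F2). By (F3) it is an isomorphism where the curve is smooth and both $F_i$ have automorphism group $Z$. This locus is dense, because $m_0=1$.

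The resulting section extends over the non-cuspidal locus by normality, and then over $R$ by Hartogs. It satisfies the cocycle condition, since it does so generically. Hence $\mathfrak N\to\mathfrak M$ descends to a morphism $\chi:\mathcal B'\to\mathfrak M$.

Objects of $\mathcal B'$ lift locally to $\mathfrak N$, and so do objects and isomorphisms of $\mathfrak M$. So $\chi$ is a gerbe. Its band $J'$ is open and closed in $I$, because the inertia of $\mathfrak M$ is unramified and separated.

For $U$ étale over $\mathfrak N$, the map $U\to\mathcal B'\times_{\mathfrak M}U=BJ'_U$ is smooth by Proposition 2. So $J'$ is smooth, and $J'\subset J$. On the other hand, $J'$ is closed and contains the dense part of $J$ lying over $\mathcal B^{rs}$. Thus $J'=J$, and $\mathfrak M$ is the rigidification of $\mathcal B'$. ∎

**Proposition 4.** *The substack $\mathfrak M$ contains all regular bundles on smooth cubics, and all regular bundles on singular cubics that are trivial on the normalization. Its complement in $\mathfrak R$ has codimension at least 3.*

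*Proof.* For smooth and nodal cubics the first statement is (F3) and (F4). For the cusp we give an argument that includes $E_8$; compare [FM3, §6].

Let $t$ be a coordinate on the normalization, vanishing over the cusp. The bundles in question are the $P_\xi$ with $\xi\in\mathfrak g^{reg}$, whose local sections are the $G$-valued functions with $g'(0)=\xi g(0)$. The set of $\xi$ with $P_\xi\in\mathfrak M$ is open, and it is stable under conjugation and scaling. So it suffices to treat the regular nilpotent $f=\sum f_\beta$, the sum of the negative simple root vectors.

The line $t\mapsto\exp(tf_\alpha)Q$ in $G/Q$ defines a reduction $F$ of $P_f$ to $Q$. On the normalization, its Levi bundle is induced from $\mathcal O(-1)$ by $\alpha^\vee$, and it is glued by $f-f_\alpha$. In a factor $GL(n)$ this is $\mathcal O^{n-1}\oplus\mathcal O(-1)$, glued by the Jordan block $e_i\mapsto e_{i+1}$.

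That bundle is built from a line bundle of degree $-1$ by successive extensions with quotient $\mathcal O$. It has no sections, since the Jordan block is injective on $\langle e_1,\dots,e_{n-1}\rangle$. So none of the extensions splits. After a translation of the curve, which preserves $P_f$, the Levi bundle is therefore $\eta$.

An element $\zeta\in H^0(\mathfrak q_F)$ lies in $\mathfrak q$ and commutes with $f$. The centralizer of $f$ lies in the span of the negative root vectors, so $\zeta$ is in the Levi subalgebra. It then commutes separately with $f-f_\alpha$ and with $f_\alpha$. The first condition makes each block of $\zeta$ a polynomial in the Jordan block. The second kills the last row of each block. So $\zeta=0$ and $F\in\mathfrak N$.

Thus $\mathfrak M$ is dense in the cuspidal fiber. In a nodal fiber, the bundles that are nontrivial on the normalization form an irreducible divisor, as they do in $\mathrm{Bun}_G(\mathbb P^1)$. This divisor meets $\mathfrak M$ by (F4), since the fibers of $\mathfrak M|_A$ are complete. So $\mathfrak R\setminus\mathfrak M$ has codimension at least 2 in each nodal fiber. ∎

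**Proposition 5.** *Over $A$, the identity of $\mathfrak M$ extends uniquely to an étale morphism $\mathfrak R\to\mathfrak M$.*

*Proof.* Since $\mathfrak R$ is smooth, the $\mathbb C^*$-torsor $\mathbb V\setminus0\to\mathfrak M$ extends to a torsor $\widehat{\mathfrak R}\to\mathfrak R$. By Hartogs, its map to $\mathbb V$ extends equivariantly to $\widehat{\mathfrak R}$. The Jacobian of the extension has no zeros outside codimension two, hence none at all.

The vector field generating the $\mathbb C^*$-action is nowhere zero on $\widehat{\mathfrak R}$, but it vanishes on the zero section of $\mathbb V$. So the image misses the zero section, and we may divide by $\mathbb C^*$. The extension is unique because $\mathfrak M|_A$ is separated and $\mathfrak R$ is normal. ∎

## 3 Fibrations

### 3.1 Regular vs. Regularized

A regularized bundle in the sense of [D2] has a finite flat cameral cover and a *value map* from that cover to $Y$. Each $\lambda\in\Lambda$ then gives a map from the cover to $\mathrm{Pic}^0_{X/S}$, which is the smooth locus $X^{sm}$ of $\pi$. This is a strong constraint.

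**Proposition 6.** *Let $S$ be a projective variety of dimension $d\ge2$. Suppose that $\omega$ is ample and the general fiber is smooth. If $S'\to S$ is finite and flat, every $S$-morphism $v:S'\to X^{sm}$ lands set-theoretically in $\sigma$. Hence a regularized bundle is S-equivalent to the trivial bundle on each smooth fiber.*

*Proof.* Replace $S$ by the normalization of a component of $S'$, so that $v$ is a section. Suppose $v\ne\sigma$. Then $D=v^*\sigma$ is an effective divisor.

On a singular fiber, the singular point has coordinate $x_0$ with $g_2=-3x_0^2$ and $g_3=2x_0^3$. So $x_0$ is a regular section of $\omega^2$ on the normalization of each component of the discriminant. The section $x-x_0$ of $\pi^*\omega^2(2\sigma)$ vanishes only at the singular points of these fibers. Its pullback by $v$ therefore trivializes $\omega^2(2D)$.

The discriminant has class $12\omega$, so $(\omega+D)\cdot\omega^{d-1}=0$. This contradicts ampleness. ∎

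The proposition applies to Calabi–Yau threefolds over del Pezzo surfaces, where $\omega=K_S^{-1}$.

Regularizations can also fail to exist on a single smooth curve, contrary to a remark in [D2, §3.1]. Let $\mathcal A$ be the nonsplit self-extension of $\mathcal O$, and let $\lambda_1,\lambda_2,\lambda_3$ be the line bundles of order two. Consider the $Sp(6)$-bundle
$$\textstyle\bigoplus_i\mathcal A\otimes\lambda_i .\tag{3}$$
It has $h^0(\mathrm{ad})=3$, so it is regular, and every element of $H^0(\mathrm{ad})$ has square zero.

A regularization would identify $H^0(\mathrm{ad})$ with the Lie algebra of a regular centralizer. If such an algebra consists of nilpotents, it contains a regular nilpotent of some $\mathfrak{sp}(2a)\oplus\mathfrak{sp}(2b)$ with $a+b=3$. That element has a Jordan block of size at least 4. So (3) has no regularization.

### 3.2 Cameral Covers and Spectral Data

Let $p:\widetilde{\mathfrak R}\to\mathfrak R$ be the normalization of $\mathfrak R$ in the cover $Y^{rs}\to Y^{rs}/W$. It is finite, and $W$ acts on it with quotient $\mathfrak R$. By a *section* $a:S\to\mathfrak R$ we mean a lift of the classifying map of $X$.

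**The cameral cover** of $a$ is $\widetilde S=S\times_{\mathfrak R}\widetilde{\mathfrak R}$. Let $T_{\widetilde S}$ be the étale sheaf $U\mapsto\mathrm{Maps}_W(U\times_S\widetilde S,T)$ on $S$.

**An admissible bundle** is a $T$-bundle on $\widetilde S$ with a $W$-action, compatible with the actions on $\widetilde S$ and on $T$, such that each stabilizer $W_{\tilde s}$ fixes a point of the fiber over $\tilde s$. Their isomorphism classes form a group $\mathrm{Prym}(\widetilde S)$.

The key statement, proved in §§3.4–3.5, is the following.

**Proposition 7.** *For every section $a$ there is an isomorphism $\epsilon:a^*J\to T_{\widetilde S}$, compatible with base change. It sends $Z$ to the constant maps.*

**The twist.** By (2), $a$ lifts to regular bundles $P_i$ over the members of an étale cover of $S$. Choose isomorphisms of lifts $f_{ij}:P_j\to P_i$, passing to a hypercover if necessary. Then $c_{ijk}=\epsilon(f_{ij}f_{jk}f_{ki})$ is a cocycle, whose class $c(a)\in H^2(S,T_{\widetilde S})$ depends only on $a$.

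**Spectral data** consist of:

1. a section $a$, with its cameral cover $\widetilde S$;
2. a twisted admissible bundle on $\widetilde S$. This means admissible bundles $\mathcal L_i$ over the members of the cover, with equivariant isomorphisms $h_{ij}:\mathcal L_j\to\mathcal L_i$ such that $h_{ij}h_{jk}h_{ki}=c_{ijk}^{-1}$.

As usual, twisted bundles are taken up to refinement of the cover.

**Remark.** Suppose $\widetilde S$ is projective, connected and reduced. Forgetting the action maps $\mathrm{Prym}(\widetilde S)$ to the group $\mathrm{Hom}_W(\Lambda,\mathrm{Pic}\,\widetilde S)$ used in [D2]. The kernel lies in the finite group $H^1(W,T)$. The cokernel is killed by $|W|^2$, since the obstructions lie in $H^2(W,T)$ and the groups $H^1(W_{\tilde s},T)$.

### 3.3 The Main Result

**Theorem.** *Let $G$ be simple and simply connected, and let $X\to S$ be any Weierstrass fibration.*

**(a)** *The groupoid of regular $G$-bundles on $X$ is equivalent to the groupoid of spectral data, compatibly with base change. A section $a$ lifts to a bundle exactly when $c(a)=0$. The isomorphism classes of lifts then form a torsor under $\mathrm{Prym}(\widetilde S)=H^1(S,T_{\widetilde S})$.*

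**(b)** *If $a$ lands in $\mathfrak M$, the cocycle $c_{ijk}$ can be taken in $Z$. For $G_2$, $F_4$ and $E_8$, every such section has a canonical lift, and its lifts are equivalent to untwisted admissible bundles.*

**(c)** *If $G\ne E_8$, every regular bundle determines a line bundle $\mathcal N$ on $S$ and sections*
$$a_i\in H^0(S,\mathcal N^{m_i}\otimes\omega^{-d_i}),\qquad 0\le i\le r,$$
*without common zeros. Its cameral cover depends only on these. Such tuples are the same as sections of $\mathfrak M$.*

**(d)** *If $X$ has no cuspidal fibers, or if $r\le9$, then $\widetilde S\to S$ is flat of degree $|W|$ with Gorenstein fibers.*

For instance, let $S$ be a del Pezzo surface and $\omega=K_S^{-1}$. Take $G=G_2$ or $F_4$, and let $\mathcal N$ be sufficiently ample. Then a general tuple $(a_i)$ gives regular bundles, classified by (b). By Proposition 6, none of them can be regularized.

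*Proof of (a)–(c), assuming Proposition 7.* We first identify $T_{\widetilde S}$-torsors with admissible bundles. The trivial equivariant $T$-bundle has automorphism sheaf $T_{\widetilde S}$. So it suffices to show that admissibility means equivariant triviality, locally on $S$.

Over the henselization of $S$ at a point, $\widetilde S$ is a disjoint union of local schemes permuted transitively by $W$. Let $(\mathcal O_{\tilde s},\mathfrak m)$ be one of their rings. Then
$$T(\mathcal O_{\tilde s})=T\times\mathrm{Hom}(\Lambda,1+\mathfrak m),\tag{4}$$
and the second factor is a $\mathbb Q$-vector space by Hensel's lemma. Equivariant $T$-bundles are therefore classified locally by
$$H^1(W_{\tilde s},T(\mathcal O_{\tilde s}))=H^1(W_{\tilde s},T).$$
The class vanishes exactly when $W_{\tilde s}$ has a fixed point in the fiber.

Now let $P$ lift $a$. By (2), the isomorphisms of lifts $P_i\to P$ form an $a^*J$-torsor $\tau_i$. The maps $h_{ij}(u)=u f_{ij}^{-1}$ satisfy the twisted cocycle condition. Conversely, given such $\tau_i$ and $h_{ij}$, the bundles $\tau_i\times^JP_i$ glue by means of $h_{ij}\times f_{ij}$. The two constructions are inverse to each other. Proposition 7 turns the $\tau_i$ into admissible bundles, which proves (a).

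For (b), use Proposition 3 to choose the $P_i$ and $f_{ij}$ from the $Z$-gerbe $\mathfrak N\to\mathfrak M$. If $Z=1$, then $\mathfrak N=\mathfrak M$.

Part (c) follows from (F2) and Proposition 5, since normalization commutes with étale base change. ∎

Part (d) is proved in §3.6.

### 3.4 From an automorphism to a map into $T$

Over $Y^{rs}$, the reduction to $T$ identifies the pullback of $J$ with $T$. This gives a rational map
$$J\times_{\mathfrak R}\widetilde{\mathfrak R}\dashrightarrow T .$$
Its composite with $T\to T/W$ sends an automorphism to the invariants of its value at $\sigma$, and so is defined everywhere. The source is normal, being smooth over $\widetilde{\mathfrak R}$, and $T\to T/W$ is finite. Hence the rational map is a morphism.

By density it is multiplicative, it is $W$-equivariant, and it restricts to the inclusion on $Z$. Pulling back by $a$ defines $\epsilon$.

Let $\mathfrak R'\subset\mathfrak R$ be the open substack consisting of $Y^{rs}/W$ together with the points which

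- lie over smooth cubics,
- have trivial stabilizer in $\mathfrak R$, and
- come from a point $\theta\in Y$ whose stabilizer is generated by one reflection.

Its complement has codimension at least two. Indeed, $Y^{rs}/W$ is dense in every fiber, any $r$ of the weights $m_i$ have greatest common divisor 1, and only reflections fix divisors in $Y$. By (F3), $\mathfrak R'$ is open in $Y/W$, and over it $p$ is the restriction of $Y\to Y/W$. Near a ramification point it has the form $(u_1,u_2,\dots)\mapsto(u_1^2,u_2,\dots)$.

**Lemma 8.** *The differential $d\epsilon:\mathrm{Lie}\,J\to(\mathfrak t\otimes p_*\mathcal O)^W$ is an isomorphism, and remains one after any base change.*

*Proof.* Both sheaves are reflexive, so we may work over $\mathfrak R'$. Serre duality and the Killing form identify $\mathrm{Lie}\,J=\pi_*\mathrm{ad}\,P$ with $\Omega^1_{\mathfrak R/\mathbb A^2}$. In the same way they identify $\mathfrak t\otimes\mathcal O_Y$ with $\Omega^1_{Y/\mathbb A^2}$.

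In these terms $d\epsilon$ is pullback of forms, as one sees over $Y^{rs}$. The local form of $p$ shows that the invariant 1-forms are exactly the pullbacks. Finally, $p_*$ and $W$-invariants commute with base change. ∎

### 3.5 Inversion

We now prove that $\epsilon$ is bijective.

*Injectivity.* First let $S$ be a point. By Lemma 8 the kernel of $\epsilon$ is finite. An element of the kernel is unipotent at $\sigma$. It is then unipotent at every point of the curve, because its invariants are constant on a complete curve. Having finite order, it is the identity.

Next let $S$ be local Artinian, and use induction on the length. An element of the kernel is the identity modulo an ideal of length one. It is therefore given by a section of $a^*\mathrm{Lie}\,J$, which vanishes by Lemma 8. The general case follows, since a section of $a^*J$ is determined by its restrictions to Artinian subschemes.

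*Surjectivity over $\mathfrak R'$.* Here $p$ is flat. So the equivariant maps to $T$ are represented by a smooth group scheme, the $W$-fixed part of a Weil restriction. By Lemma 8, $\epsilon$ is étale, and it is injective. It remains to check surjectivity on the fiber at a ramification point $\theta$, with stabilizer $\{1,s_\beta\}$.

That fiber is the product of $T^{s_\beta}$ and a vector group. The image contains the vector group, so we need it to surject onto $T^{s_\beta}$. Let $H$ be the Levi subgroup with roots $\pm\beta$. By (1), $T^{s_\beta}=Z(H)$.

Also by (1), $\beta(\theta)$ is trivial. A nonzero class in $H^1(\beta(\theta))$ lifts $\theta$ to a Borel subgroup of $H$, and so defines an $H$-bundle with adjoint bundle $\mathcal O^{r-1}\oplus\mathrm{Sym}^2\mathcal A$. The remaining roots give line bundles without cohomology. So the induced $G$-bundle $P$ is regular, and by (F3) it represents our point of $\mathfrak R'$.

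That point has trivial stabilizer, so $J_P=\mathrm{Aut}\,P\supset Z(H)$. The homomorphism $z\mapsto\epsilon(z)(\theta)$ maps $Z(H)$ to itself and sends each element to a $W$-conjugate. It is thus an injective endomorphism of an algebraic group, and hence surjective.

*Surjectivity for $S$ smooth over $\mathfrak R$.* An equivariant map $\widetilde S\to T$ comes from a section of $J$ over the preimage of $\mathfrak R'$. This section extends to $S$ by Hartogs (§2.2). Its image is the given map, because $\widetilde S$ is normal and the two agree on a dense open set.

*Surjectivity in general.* Locally, $a$ factors through a closed immersion $S\subset S'=U\times\mathbb A^n$, where $U$ is an étale chart of $\mathfrak R$. Then $\widetilde S$ is closed in $\widetilde S'$.

Henselize at a point of $S$. Equivariant maps to $T$ become the $W_{\tilde s}$-invariants of the group (4). Restriction from $\widetilde S'$ to $\widetilde S$ is the identity on the first factor and a surjection of $\mathbb Q$-vector spaces on the second. So it is surjective on invariants. Thus every section of $T_{\widetilde S}$ lifts locally to $S'$, where the previous case applies.

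This proves Proposition 7. ∎

### 3.6 Flatness

We prove part (d). The form $dx/y$ gives invariant relative 1-forms $\omega_1,\dots,\omega_r$ on $Y$, and hence a nowhere vanishing top form
$$\Omega=dg_2\wedge dg_3\wedge\omega_1\wedge\dots\wedge\omega_r .$$

Let $U$ be an affine étale chart of $\mathfrak R$, with cameral cover $\widetilde U$. The part of $\widetilde U$ over $\mathfrak R'$ is étale over $Y$, with fibers of bounded size, and its complement has codimension at least two. So $\Omega$ trivializes the canonical sheaf of the normal variety $\widetilde U$. Moreover, the integral of $|\Omega|^2$ over the preimage of a compact set $K\subset\mathbb A^2$ is at most a constant times
$$\int_K \mathrm{vol}(g)^r\,|dg_2\wedge dg_3|^2,\tag{5}$$
where $\mathrm{vol}(g)$ is the integral of $|dx/y|^2$ over the cubic $g=(g_2,g_3)$.

Near a nodal cubic, $\mathrm{vol}$ grows like the logarithm of the discriminant. So (5) is finite if $0\notin K$. Near the origin we use
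$$\mathrm{vol}(t^4g_2,t^6g_3)=|t|^{-2}\,\mathrm{vol}(g_2,g_3).$$
The measure scales by $|t|^{20}$. Cutting a neighborhood of $0$ into shells with $|t|=2^{-k}$ gives the series $\sum_k2^{-k(20-2r)}$, which converges for $r\le9$.

In either case of (d), $\Omega$ is therefore locally square integrable, and it extends holomorphically to any resolution of $\widetilde U$. So $\widetilde U$ has canonical singularities. These are rational, hence Cohen–Macaulay [KM, Theorems 5.22 and 5.10]. Since its canonical sheaf is trivial, $\widetilde U$ is Gorenstein. Being finite over the smooth variety $U$, it is flat over $U$, with Gorenstein fibers. Part (d) follows by base change. ∎

**Example: $G=Sp(2r)$.** The $r$-th fiber power of the universal cubic is normal, being a local complete intersection that is smooth in codimension one. Its quotient by $W$ is a $\mathbb P^r$-bundle. This bundle agrees with the $\mathbb P^r$-bundle $\mathfrak M$ outside codimension two, hence everywhere. So the fiber power is the universal cameral cover over $\mathfrak M$. All the $m_i$ equal 1, so $J$ is the full automorphism group.

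Here are three points that no regularized bundle reaches as a regular bundle.

| $G$ | point $\tilde s$ | $W_{\tilde s}$ | local ring of the fiber | $\mathrm{Aut}\,P$ |
|---|---|---|---|---|
| $Sp(2)$ | node or cusp | $\mathbb Z/2$ | $\mathbb C[y]/(y^2)$ | $\mu_2\times\mathbb C$ |
| $Sp(4)$ | (node, node) | $W$ | $\mathbb C[x,y_1,y_2]/(x^2,y_1^2,y_2^2)$ | $\mu_2\times\mathbb C^2$ |
| $Sp(6)$ | $(\lambda_1,\lambda_2,\lambda_3)$ | $(\mathbb Z/2)^3$ | $\mathbb C[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$ | $(\mu_2\times\mathbb C)^3$ |

In the first row the value map to $Y$ is undefined. In the second the embedding dimension exceeds the rank, so the fiber does not embed in $\mathfrak t$. The third row is the bundle (3), whose stabilizer is not a parabolic subgroup of $W$.

## References

[AOV] D. Abramovich, M. Olsson and A. Vistoli, *Tame stacks in positive characteristic*, Ann. Inst. Fourier 58 (2008).

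[Da] D. Davis, *The elliptic Grothendieck–Springer resolution as a simultaneous log resolution of algebraic stacks*, arXiv:1908.04140.

[D1] R. Donagi, *Principal bundles on elliptic fibrations*, Asian J. Math. 1 (1997), alg-geom/9702002.

[D2] R. Donagi, *Taniguchi lecture on principal bundles on elliptic fibrations*, hep-th/9802094.

[DG] R. Donagi and D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups 7 (2002), math/0005132.

[FM1] R. Friedman and J. Morgan, *Holomorphic principal bundles over elliptic curves*, math/9811130.

[FM2] R. Friedman and J. Morgan, *Holomorphic principal bundles over elliptic curves II: the parabolic construction*, J. Differential Geom. 56 (2000), math/0006174.

[FM3] R. Friedman and J. Morgan, *Holomorphic principal bundles over elliptic curves III: singular curves and fibrations*, math/0108104.

[FM4] R. Friedman and J. Morgan, *Automorphism sheaves, spectral covers, and the Kostant and Steinberg sections*, math/0209053.

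[FMW1] R. Friedman, J. Morgan and E. Witten, *Vector bundles and F theory*, Commun. Math. Phys. 187 (1997), hep-th/9701162.

[FMW2] R. Friedman, J. Morgan and E. Witten, *Vector bundles over elliptic fibrations*, J. Algebraic Geom. 8 (1999).

[Fr] A. Früh, *The singular Hitchin fibration, cameral data, and representation theory*, arXiv:2602.00274.

[HM] T. Hameister and B. Morrissey, *The Hitchin fibration for symmetric pairs*, arXiv:2407.00961.

[HS] S. Helmke and P. Slodowy, *On unstable principal bundles over elliptic curves*, Publ. RIMS 37 (2001).

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[L] E. Looijenga, *Root systems and elliptic curves*, Invent. Math. 38 (1976).

[M] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. ENS 4 (1971).

[N] B. C. Ngô, *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010).

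[W] K. Wirthmüller, *Root systems and Jacobi forms*, Compositio Math. 82 (1992).
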